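\documentclass[a4paper,10pt]{amsart}
\usepackage{amsmath,amsthm,amssymb,enumerate,mathrsfs}
\usepackage[left=3.5cm,right=3.5cm,top=3.2cm,bottom=3cm]{geometry}
\usepackage{hyperref}

\numberwithin{equation}{section}
\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{proposition}[theorem]{Proposition}

\newcommand{\R}{\mathbb{R}}
\newcommand{\A}{\mathbb{A}}
\newcommand{\di}{\operatorname{div}}
\newcommand{\curl}{\operatorname{curl}}
\newcommand{\dif}{\,\mathrm{d}}
\newcommand{\lebe}{\mathrm{L}}
\newcommand{\hold}{\mathrm{C}}
\newcommand{\one}{\mathbf{1}}
\renewcommand{\leq}{\leqslant}
\renewcommand{\geq}{\geqslant}

\begin{document}

\title[A direct proof of Korn-Maxwell-Sobolev inequalities]{A Direct Proof of the\\ Korn-Maxwell-Sobolev Inequalities}
\author{Claude}
\date{Autonomous unpublished manuscript}
\maketitle

\begin{abstract}
We give a short proof of the theorem of \textsc{Gmeineder \& Spector} that ellipticity is necessary and sufficient for the Korn-Maxwell-Sobolev inequality in $\R^{3}$. One computation with a planar convolution kernel covers all exponents $1\leq p<3$, including $p=1$. Beyond the basic integral inequalities, the proof only needs the boundedness of the Hilbert transform on the line.
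\end{abstract}

\section{Introduction}
\subsection{Korn-Maxwell-Sobolev inequalities}
Korn's inequality controls a gradient by its symmetric part. The matrix fields that occur in plasticity need not be gradients, and for them the curl has to be added to the right-hand side; see, e.g., \textsc{Neff, Pauly \& Witsch} \cite{NPW}. One may then ask which other parts of a matrix can take the place of the symmetric one.

Let $A\in\mathscr{L}(\R^{3\times 3};\R^{N})$. The operator $\A u:=A[\nabla u]$, acting on $u\colon\R^{3}\to\R^{3}$, has the symbol $\A[\xi]v=A[v\otimes\xi]$. It is called \emph{elliptic} if
\begin{align}\label{eq:elliptic}
A[v\otimes\xi]\neq 0\qquad\text{for all}\;v,\xi\in\R^{3}\setminus\{0\}.
\end{align}
With $p^{*}:=\frac{3p}{3-p}$ and the curl taken row by row, the answer reads as follows.

\begin{theorem}[{\textsc{Gmeineder \& Spector} \cite[Thm.~1.1]{GS}}]\label{thm:main}
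For $1\leq p<3$, $N\in\mathbb{N}$ and $A\in\mathscr{L}(\R^{3\times 3};\R^{N})$, these two statements are equivalent:
\begin{enumerate}[\upshape(a)]
\item The operator $\A$ induced by $A$ is elliptic.
\item For some $c=c(p,A)>0$, every open $\Omega\subset\R^{3}$ and every $F\in\hold_{c}^{\infty}(\Omega;\R^{3\times 3})$,
\begin{align}\label{eq:KMS}
\|F\|_{\lebe^{p^{*}}(\Omega)}\leq c\big(\|A[F]\|_{\lebe^{p^{*}}(\Omega)}+\|\curl(F)\|_{\lebe^{p}(\Omega)}\big).
\end{align}
\end{enumerate}
\end{theorem}

The case of the symmetric part was obtained independently by \textsc{Conti \& Garroni} \cite{CG}. The purpose of this note is to simplify the proof of Theorem~\ref{thm:main}.

\subsection{Known proofs and a direct approach}
The proofs in \cite{GS,GLN1} start from the Helmholtz decomposition of $F$. The algebraic split of \textsc{Gmeineder, Lewintan \& Neff} \cite{GLN2}, see also \cite{GLVS}, replaces this step by an estimate in a negative Sobolev space. Either way, three theorems are then needed:
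\begin{itemize}
\item the Calder\'{o}n-Zygmund or Mihlin-H\"{o}rmander theorem;
\item for $p>1$, the fractional integration theorem or the Sobolev embedding;
\item for $p=1$, the \textsc{Bourgain-Brezis} estimate for solenoidal fields \cite{BB}.
\end{itemize}
The shortest proof of the last one known to us is due to \textsc{Van Schaftingen} \cite{VS04}, \cite[Sec.~2]{VS14}. It restricts a test function to planes, interpolates between two bounds on each plane and concludes by Morrey's embedding.

We assume none of these three theorems, and we do not distinguish between $p=1$ and $p>1$. Instead, we write each entry of $\curl(F)$ as the divergence of an explicit field $V$, obtained by solving the two-dimensional Poisson equation on parallel planes. The fundamental theorem of calculus and Young's inequality bound $V$ in $\lebe^{p^{*}}$. The field $F$ is then recovered from $A[F]$ and these potentials by a single multiplier, which is built from averages of products of half-space projections. No maximal function, embedding theorem or Calder\'{o}n-Zygmund decomposition is involved. Since \eqref{eq:KMS} contains Korn's inequality in $\lebe^{p^{*}}$, some singular integral bound is to be expected; the only one we use is \textsc{M.~Riesz}'s theorem on the Hilbert transform.

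Several of the ideas have earlier sources. To slice by planes and use the divergence constraint at a scale depending on the plane is the idea of \cite{VS04}, and for $p=1$ Proposition~\ref{prop:potential} below is a constructive, dual form of the estimate proved there. What we add is the explicit potential and its estimate along a broken line, which handles all $p$ at once without test functions. The balancing of two terms follows \textsc{Hedberg} \cite{Hedberg}. Our inversion of the joint symbol of $A$ and $\curl$ is a variant of the algebraic split. Averaging half-space multipliers is classical, \emph{cf.} \cite[Sec.~1]{CS} for the planar case, and so is the plane wave argument for (b)$\Rightarrow$(a).

Section~\ref{sec:main} contains the proof of Theorem~\ref{thm:main} and two by-products. The multiplier lemma is derived from \textsc{M.~Riesz}'s theorem in the appendix.

\section*{Notation}
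The rows of a matrix $X$ are $X^{1},X^{2},X^{3}$, and $v\otimes\xi:=v\xi^{\top}$. We write $\langle\cdot,\cdot\rangle$ for the euclidean product, extended bilinearly to complex vectors, and $p'$ for the conjugate exponent of $p$. The Fourier transform is $\widehat{g}(\xi)=\int g(x)e^{-\mathrm{i}\langle x,\xi\rangle}\dif x$. For bounded measurable $m$ and $g\in\lebe^{2}$, we define $T_{m}g\in\lebe^{2}$ by $\widehat{T_{m}g}=m\widehat{g}$. Constants $c$ may change from line to line.

\section{Proof of Theorem~\ref{thm:main}}\label{sec:main}
\subsection{The inequality via planar potentials}
The main step is the following

\begin{proposition}\label{prop:potential}
Let $f\in\hold_{c}^{\infty}(\R^{3};\R^{3})$ satisfy $\di(f)=0$, and let $k\in\{1,2,3\}$. There is a smooth $V\colon\R^{3}\to\R^{3}$ with $\di(V)=f_{k}$ such that
\begin{align*}
\|V\|_{\lebe^{p^{*}}(\R^{3})}\leq c(p)\|f\|_{\lebe^{p}(\R^{3})}\qquad\text{for all}\;1\leq p<3.
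\end{align*}
In particular, $p=\frac{6}{5}$ gives $V\in\lebe^{2}(\R^{3};\R^{3})$.
\end{proposition}

\begin{proof}
By symmetry, let $k=3$. Write $x=(z,t)\in\R^{2}\times\R$, let $*$ denote convolution in $z$, and put for $r\geq 0$
\begin{align*}
K_{r}(z):=\frac{1}{2\pi}\frac{(z_{1},z_{2},0)}{|z|^{2}+r^{2}},\qquad U(\cdot,t,r):=K_{r}*f_{3}(\cdot,t),\qquad V(z,t):=U(z,t,0).
\end{align*}
As $|K_{r}|\leq|K_{0}|\in\lebe^{1}_{\mathrm{loc}}(\R^{2})$, the map $U$ is continuous for $r\geq0$ and smooth for $r>0$, and $V$ is smooth. Moreover $K_{0}=\nabla(\frac{1}{2\pi}\log|z|)$, and so $\di(V)=f_{3}$.

Fix $p$, normalise $\|f\|_{\lebe^{p}(\R^{3})}=1$ and set $h(t):=\|f(\cdot,t)\|_{\lebe^{p}(\R^{2})}$, so that $\int_{\R}h^{p}\dif t=1$. For $r>0$, the constraint $\di(f)=0$ lets us put both derivatives of $U$ on the kernel:
\begin{align*}
\partial_{r}U=(\partial_{r}K_{r})*f_{3},\qquad \partial_{t}U=-(\partial_{1}K_{r})*f_{1}-(\partial_{2}K_{r})*f_{2}.
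\end{align*}
The three kernels here are bounded by $c(|z|^{2}+r^{2})^{-1}$, whose $\lebe^{3/2}(\R^{2})$-norm is $cr^{-2/3}$. Since $1+\frac{1}{p^{*}}=\frac{2}{3}+\frac{1}{p}$, Young's inequality yields
\begin{align}\label{eq:young}
\|\partial_{r}U(\cdot,t,r)\|_{\lebe^{p^{*}}(\R^{2})}+\|\partial_{t}U(\cdot,t,r)\|_{\lebe^{p^{*}}(\R^{2})}\leq c\,r^{-2/3}h(t).
\end{align}
Let $R>0$. In the $(t,r)$-half-plane, we go from $(t,0)$ straight up to $(t,R)$ and then diagonally to infinity. As $U$ vanishes for large $t$, this gives
\begin{align*}
V(z,t)=-\int_{0}^{R}\partial_{r}U(z,t,r)\dif r-\int_{0}^{\infty}(\partial_{t}U+\partial_{r}U)(z,t+s,R+s)\dif s.
\end{align*}
By Minkowski's inequality, \eqref{eq:young} and H\"{o}lder's inequality,
\begin{align}\label{eq:slice}
\begin{split}
\|V(\cdot,t)\|_{\lebe^{p^{*}}(\R^{2})}&\leq c\,R^{1/3}h(t)+c\int_{0}^{\infty}(R+s)^{-2/3}h(t+s)\dif s\\
&\leq c\,R^{1/3}h(t)+c\,R^{1/3-1/p}.
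\end{split}
\end{align}
Here we used that $s\mapsto(R+s)^{-2/3}$ has $\lebe^{p'}(0,\infty)$-norm $cR^{1/3-1/p}$, because $\frac{3}{2}<p'\leq\infty$. If $h(t)=0$, then $V(\cdot,t)=0$. Otherwise we choose $R=h(t)^{-p}$, which turns both terms on the right of \eqref{eq:slice} into $c\,h(t)^{1-p/3}=c\,h(t)^{p/p^{*}}$. In both cases
\begin{align*}
\int_{\R^{2}}|V(z,t)|^{p^{*}}\dif z\leq c\,h(t)^{p},
\end{align*}
and it remains to integrate in $t$.
\end{proof}

Note that the first leg of the path stays at height $t$. It therefore costs only $h(t)$ where \textsc{Hedberg}'s argument has a maximal function, and this is why $p=1$ needs no separate treatment. The second ingredient is classical, and is proved in the appendix.

\begin{lemma}\label{lem:multiplier}
If $1<q<\infty$ and $m\in\hold^{\infty}(\R^{3}\setminus\{0\})$ is positively homogeneous of degree zero, then $\|T_{m}g\|_{\lebe^{q}(\R^{3})}\leq c(m,q)\|g\|_{\lebe^{q}(\R^{3})}$ for all $g\in\lebe^{2}(\R^{3})\cap\lebe^{q}(\R^{3})$.
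\end{lemma}

\begin{proof}[Proof of Theorem~\ref{thm:main}]
Ad~(a)$\Rightarrow$(b). Extend $F$ by zero to $\R^{3}$. Each $\curl(F^{j})$ is divergence-free, so Proposition~\ref{prop:potential} provides fields $V_{jk}\in(\lebe^{2}\cap\lebe^{p^{*}})(\R^{3};\R^{3})$ with
\begin{align}\label{eq:Vjk}
\di(V_{jk})=(\curl(F^{j}))_{k},\qquad\|V_{jk}\|_{\lebe^{p^{*}}(\R^{3})}\leq c\|\curl(F)\|_{\lebe^{p}(\R^{3})}.
\end{align}
For a unit vector $\omega$, consider the linear map
\begin{align*}
L(\omega)\colon\R^{3\times 3}\to\R^{N}\times\R^{3\times 3},\qquad L(\omega)X:=\big(A[X],\,((\omega\times X^{j})_{k})_{jk}\big).
\end{align*}
If $L(\omega)X=0$, then all rows of $X$ are parallel to $\omega$. Thus $X=v\otimes\omega$ with $A[v\otimes\omega]=0$, and $X=0$ by \eqref{eq:elliptic}. Hence $M:=(L^{\top}L)^{-1}L^{\top}$ is a left inverse of $L$ that depends smoothly on $\omega$. With $\omega=\xi/|\xi|$, the Fourier transform of the identity in \eqref{eq:Vjk} reads $(\omega\times\widehat{F^{j}}(\xi))_{k}=\langle\omega,\widehat{V_{jk}}(\xi)\rangle$. Therefore
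\begin{align*}
\widehat{F}(\xi)=M(\omega)\Big(\widehat{A[F]}(\xi),\,\big(\langle\omega,\widehat{V_{jk}}(\xi)\rangle\big)_{jk}\Big)\qquad\text{for a.e.}\;\xi\in\R^{3}.
\end{align*}
So every entry of $F$ is a finite sum of terms $T_{m}g$, where $m$ is as in Lemma~\ref{lem:multiplier} and depends only on $A$, and $g$ is a component of $A[F]$ or of some $V_{jk}$. That lemma with $q=p^{*}\in[\frac{3}{2},\infty)$ and \eqref{eq:Vjk} now give \eqref{eq:KMS}.

Ad~(b)$\Rightarrow$(a). Suppose that $A[v\otimes\xi]=0$ for some $v,\xi\neq 0$. Fix a real $\rho\in\hold_{c}^{\infty}(\R^{3})\setminus\{0\}$ and put, for $\lambda>0$,
\begin{align*}
F_{\lambda}:=\nabla\big(\rho\,e^{\mathrm{i}\lambda\langle x,\xi\rangle}v\big)=e^{\mathrm{i}\lambda\langle x,\xi\rangle}\,v\otimes(\mathrm{i}\lambda\rho\,\xi+\nabla\rho).
\end{align*}
Then $\curl(F_{\lambda})=0$, and $|A[F_{\lambda}]|=|A[v\otimes\nabla\rho]|$ is independent of $\lambda$, whereas $|F_{\lambda}|\geq\lambda|\rho||v||\xi|$. For large $\lambda$, the real or the imaginary part of $F_{\lambda}$ violates \eqref{eq:KMS}.
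\end{proof}

\subsection{Variations on the argument}
Two further known results come with the proof.

\emph{The Bourgain-Brezis estimate.} For $f$ as in Proposition~\ref{prop:potential} and $\varphi\in\hold_{c}^{\infty}(\R^{3})$, the case $p=1$ and H\"{o}lder's inequality give
\begin{align*}
\Big|\int_{\R^{3}}f_{k}\varphi\dif x\Big|=\Big|\int_{\R^{3}}\langle V,\nabla\varphi\rangle\dif x\Big|\leq c\|f\|_{\lebe^{1}(\R^{3})}\|\nabla\varphi\|_{\lebe^{3}(\R^{3})}.
\end{align*}

\emph{Higher dimensions.} The version of Theorem~\ref{thm:main} for $n\geq 3$ and $1\leq p<n$ from \cite{GLN1} follows in the same way. One takes for $K_{r}$ the appropriate multiple of $(z,0)(|z|^{2}+r^{2})^{-(n-1)/2}$, $z\in\R^{n-1}$. The exponents $\frac{1}{3},\frac{2}{3},\frac{3}{2},\frac{6}{5}$ become $\frac{1}{n},\frac{n-1}{n},\frac{n}{n-1},\frac{2n}{n+2}$, the cross product becomes the wedge product, and the appendix uses $2n$ pyramids and $n-1$ partial derivatives. Finally, each entry $w_{kl}=\partial_{k}F^{j}_{l}-\partial_{l}F^{j}_{k}$ of the curl is a component of the divergence-free field $w_{kl}e_{i}+w_{li}e_{k}+w_{ik}e_{l}$, where $i\notin\{k,l\}$ and $e_{1},\dots,e_{n}$ is the standard basis.

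\section*{Appendix}
We use the theorem of \textsc{M.~Riesz} \cite{Riesz}, \cite[Chpt.~3]{Duo} in the following form: for $1<q<\infty$ there is $C_{q}$ such that
\begin{align*}
\|T_{\one_{(0,\infty)}}g\|_{\lebe^{q}(\R)}\leq C_{q}\|g\|_{\lebe^{q}(\R)}\qquad\text{for all}\;g\in\lebe^{2}(\R)\cap\lebe^{q}(\R).
\end{align*}

\begin{proof}[Proof of Lemma~\ref{lem:multiplier}]
By Fubini's theorem and a rotation, the same bound holds in $\R^{3}$ for $T_{\one_{H}}$, where $H$ is any half-space with $0\in\partial H$. By composition, it holds with constant $C_{q}^{6}$ for any intersection of six such half-spaces.

Up to a null set, $\R^{3}$ is the disjoint union of the six pyramids $\{\pm\xi_{k}>\max_{j\neq k}|\xi_{j}|\}$. By symmetry, it suffices to bound $T_{m\one_{P}}$ for $P:=\{\xi_{3}>\max(|\xi_{1}|,|\xi_{2}|)\}$, an intersection of four half-spaces. Pick $\phi\in\hold_{c}^{\infty}(\R^{2})$ equal to $m(\cdot,\cdot,1)$ on $[-1,1]^{2}$, and put $P_{a}:=P\cap\{\xi_{1}>a_{1}\xi_{3}\}\cap\{\xi_{2}>a_{2}\xi_{3}\}$ for $a\in\R^{2}$. On $P$ we have $m(\xi)=\phi(\xi_{1}/\xi_{3},\xi_{2}/\xi_{3})$, and so the fundamental theorem of calculus gives
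\begin{align*}
m\one_{P}=\int_{\R^{2}}\partial_{1}\partial_{2}\phi(a)\,\one_{P_{a}}\dif a.
\end{align*}
For $\psi\in\hold_{c}^{\infty}(\R^{3})$, the theorems of Plancherel and Fubini then yield
\begin{align*}
\Big|\int_{\R^{3}}(T_{m\one_{P}}g)\,\overline{\psi}\dif x\Big|&\leq\int_{\R^{2}}|\partial_{1}\partial_{2}\phi(a)|\,\Big|\int_{\R^{3}}(T_{\one_{P_{a}}}g)\,\overline{\psi}\dif x\Big|\dif a\\
&\leq C_{q}^{6}\,\|\partial_{1}\partial_{2}\phi\|_{\lebe^{1}(\R^{2})}\|g\|_{\lebe^{q}(\R^{3})}\|\psi\|_{\lebe^{q'}(\R^{3})}.
\end{align*}
Taking the supremum over $\|\psi\|_{\lebe^{q'}(\R^{3})}\leq 1$ proves the lemma.
\end{proof}

\end{document}
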